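\documentclass[a4paper]{article}
\usepackage{amsmath, amsthm, amssymb, fullpage, microtype}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{definition}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{case}{Case}[thm]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{clm}{Claim}[thm]
\renewcommand{\theclm}{\arabic{clm}}
\newenvironment{poc}{\begin{proof}[Proof of Claim \theclm]}{\end{proof}}

\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}

\title{Covering many vertices with few monochromatic components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
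\maketitle

\begin{abstract}
Gy\'arf\'as, S\'ark\"ozy and Selkow conjectured that in any $t$-colouring of the edges of $K_n$, and for any $s\leq t-1$, some $s$ monochromatic trees cover at least $sn/(t-1)$ vertices. We prove this whenever $s\leq t/2$, with trees which are vertex-disjoint, and so settle the case $s=2$ which they singled out. In the other direction, we use projective planes and orthogonal Latin squares to show that for large $t$ the conjecture is false for every $s\geq t-t^{1/50}$. In that range the trivial bound $sn/t$ cannot be improved by more than $o(n/t)$.
\end{abstract}

\section{Introduction}\label{sec:intro}
The subject of this paper is the number of vertices of an edge-coloured complete graph which can always be covered by a prescribed number of monochromatic components.

By a \emph{$t$-colouring} of $K_n$ we mean a colouring of its edges with $t$ colours. A \emph{monochromatic component} is a component of the spanning subgraph formed by the edges of one colour. We identify a component with its vertex set, and we allow components and trees to consist of a single vertex. With two colours, it is well known that one component contains every vertex. With more colours this fails, and there are two classical ways to continue.

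The first is to ask how large a single component must be. Gy\'arf\'as \cite{Gya77} showed that every $t$-colouring of $K_n$ has a monochromatic component with at least $n/(t-1)$ vertices, which is best possible when there is an affine plane of order $t-1$. This also follows from F\"uredi's theorem on fractional matchings \cite{Fur81}.

The second is to ask how many components are needed to cover all the vertices. The $t$ components containing any one vertex will do, and Ryser's conjecture for intersecting hypergraphs is equivalent to the assertion that $t-1$ components always suffice. This is true for $t\leq5$, by results of Gy\'arf\'as \cite{Gya77} and Tuza \cite{Tuz83}. However, counterexamples have recently been given in two preprints of OpenAI \cite{OAI1,OAI2}, in particular whenever $t-1$ is a sufficiently large prime.

Gy\'arf\'as, S\'ark\"ozy and Selkow \cite{GSS} proposed interpolating between these two questions. Their problem is to determine the following function.
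\begin{definition}\label{function}
For $1\leq s\leq t$, let $f(t,s)$ be the largest real number such that, for every $n$, every $t$-colouring of $K_n$ has at most $s$ monochromatic components which together cover at least $f(t,s)n$ vertices.
\end{definition}
\begin{conj}[Gy\'arf\'as, S\'ark\"ozy and Selkow \cite{GSS}]\label{gss}
For all $1\leq s\leq t-1$ we have $f(t,s)\geq\frac{s}{t-1}$.
\end{conj}

The case $s=1$ is the theorem of Gy\'arf\'as. The case $s=t-1$ is Ryser's conjecture, which implies the other cases by averaging, so Conjecture~\ref{gss} holds for $t\leq5$. The authors of \cite{GSS} put forward $s=2$, for general $t$, as a test case. They also suggested that the vertices might even be covered by $s$ \emph{disjoint} monochromatic trees.

To our knowledge, no case with $t\geq6$ and $2\leq s\leq t-2$ has been decided. It is easy to see that $f(t,s)\geq s/t$ (see Section~\ref{sec:basic}), and repeated use of the case $s=1$ gives $f(t,s)\geq1-\bigl(1-\frac1{t-1}\bigr)^s$, but both bounds fall short as soon as $s\geq2$. Kir\'aly and T\'othm\'er\'esz \cite{KT17} solved the variant in which $s=t-1$ and the components must have different colours. The failure of Ryser's conjecture does not by itself decide any case with $s<t-1$, since it requires only one vertex to be left uncovered.

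Our main result shows that the conjecture is true in the lower half of its range, and false in an unbounded interval at the top.

\begin{thm}\label{main}\leavevmode
\begin{enumerate}
\item[(a)] If $1\leq s\leq t/2$, then every $t$-colouring of $K_n$ contains at most $s$ vertex-disjoint monochromatic trees which together cover at least $sn/(t-1)$ vertices. In particular,
\[f(t,s)\geq\frac{s}{t-1}\,,\]
with equality whenever there is an affine plane of order $t-1$.
\item[(b)] As $t\to\infty$, uniformly for $t-t^{1/50}\leq s\leq t-1$, we have
\[f(t,s)=\frac{s+o(1)}{t}\,.\]
In particular, if $t$ is sufficiently large then $f(t,s)<\frac s{t-1}$ for all such $s$.
\end{enumerate}
\end{thm}
Since the case $t=3$ was already known, part (a) proves Conjecture~\ref{gss} for $s=2$ and every $t\geq3$. The proof of part (b) does not rely on the counterexamples in \cite{OAI1,OAI2}.

Theorem~\ref{main} does not decide the conjecture for $t/2<s<t-t^{1/50}$. We have made no attempt to optimise the exponent $1/50$, but the following seems to need new ideas.
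\begin{problem}
Does Conjecture~\ref{gss} hold for all $s\leq(1-o(1))t$?
\end{problem}

\section{Systems of partitions and simple bounds}\label{sec:basic}
It will be more convenient to construct partitions than colourings. A \emph{$t$-system} on a finite set $V$ is a sequence of $t$ partitions of $V$ such that any two elements of $V$ lie in a common part of at least one of the partitions. We call the parts \emph{blocks}, and say that the blocks of the $i$th partition have colour $i$. Empty blocks are allowed.

\begin{prop}\label{system}
If there is a $t$-system on a non-empty set $V$ in which any $s$ blocks cover at most $x\abs V$ elements, then $f(t,s)\leq x$.
\end{prop}
\begin{proof}
Give each pair of elements of $V$ the colour of some block containing it. Since the blocks of colour $i$ partition $V$, every component of colour $i$ lies inside one of them.
\end{proof}

The next two bounds are well known. Theorem~\ref{main} says that the second is the truth for $s\leq t/2$, whenever it applies, while the first is essentially the truth for $s$ close to $t$.

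\begin{prop}\label{simple}
For all $1\leq s\leq t$ we have $f(t,s)\geq s/t$. If there is an affine plane of order $t-1$, then $f(t,s)\leq s/(t-1)$.
\end{prop}
\begin{proof}
The $t$ monochromatic components containing a fixed vertex cover all the vertices. Assign each vertex to one of these components which contains it. The $s$ components receiving the most vertices then cover at least $sn/t$ vertices.

The $t$ parallel classes of an affine plane of order $t-1$ form a $t$-system on $(t-1)^2$ points, in which every block has $t-1$ points. The second bound now follows from Proposition~\ref{system}.
\end{proof}

\section{Upper bounds}\label{sec:ub}
Our construction starts from a projective plane and replaces each line by an orthogonal array. The idea of combining a small plane with large designs of this kind goes back to Kahn's solution of a problem of Erd\H os and Lov\'asz \cite{Kah94}. We also need to sort the blocks into $t$ partitions. To achieve this we place the vertices at some of the points of the plane and the colours at the others, and let the size of each array depend on its line.

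A projective plane of order $q$ has $q^2+q+1$ points and as many lines, with $q+1$ points on each line. Any two points lie on exactly one line, and any two lines share exactly one point. Such a plane exists for every prime $q$. The set of all $q+1$ lines through a point is called the \emph{pencil} at that point.

An \emph{orthogonal array of order $w$} is an array with $w^2$ rows and entries from a set of $w$ symbols, such that any two columns contain each ordered pair of symbols in exactly one row. Such an array with $m+2$ columns is equivalent to a set of $m$ mutually orthogonal Latin squares of order $w$. Wilson showed that for large $w$ there are at least $w^{1/17}-2$ such squares, which gives the following.

\begin{thm}[Wilson \cite{Wil74}]\label{wilson}
For every sufficiently large $w$ there is an orthogonal array of order $w$ with at least $w^{1/17}$ columns.
\end{thm}

We first find a set of points which is evenly spread over the lines, and which can only be covered economically by a pencil. Throughout this section we write
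\[k=q^{3/4}\quad\text{and}\quad\Delta=q^{2/5}\,.\]

\begin{lem}\label{base}
Every projective plane of sufficiently large order $q$ has a set $S$ of points such that
\begin{enumerate}
\item[(i)] $k-\Delta\leq\abs{B\cap S}\leq k+\Delta$ for every line $B$, and
\item[(ii)] every family of at most $q+3\Delta$ lines which covers $S$ contains a pencil.
\end{enumerate}
\end{lem}
\begin{proof}
Put each point in $S$ independently with probability $k/(q+1)$. By Chernoff's inequality, a given line violates (i) with probability at most $2\exp(-q^{1/20}/3)$. There are at most $q^{5q}$ families of at most $2q$ lines. If such a family leaves more than $q^{13/10}$ points of the plane uncovered, then it covers $S$ with probability at most $\exp(-q^{21/20}/2)$. By a union bound we may therefore fix $S$ so that (i) holds, and so that every family of at most $2q$ lines covering $S$ leaves at most $q^{13/10}$ points uncovered.

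Let $\cF$ be a family of $m\leq q+3\Delta$ lines which covers $S$. We find a pencil in $\cF$ by a double count familiar from the theory of blocking sets. Write $d(x)$ for the number of lines of $\cF$ through the point $x$, and let $D$ be the maximum of $d(x)$. Since $\cF$ covers at least $q^2+q+1-q^{13/10}$ points, we have $m\geq q/2$, and
\[\sum_{x:\,d(x)\geq1}(d(x)-1)\leq(q+3\Delta)(q+1)-(q^2+q+1)+q^{13/10}\leq4q^{7/5}\,.\]
On the other hand, $\sum_x d(x)(d(x)-1)=m(m-1)\geq q^2/5$. Hence $D\geq q^{3/5}/20$.

Take a point $x$ with $d(x)=D$, and suppose that $D\leq q$. There are $q+1-D$ lines through $x$ which are not in $\cF$. Each contains at most $m-D$ covered points other than $x$, and so at least $q-m+D\geq D-3\Delta\geq D/2$ uncovered points. These lines meet only in $x$, so $(q+1-D)D/2\leq q^{13/10}$, which gives $q+1-D\leq40q^{7/10}$. Each of these lines therefore contains at most
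\[m-D+1\leq3\Delta+40q^{7/10}<k-\Delta\]
covered points. By (i) it contains an uncovered point of $S$, a contradiction. Thus $D=q+1$, and $\cF$ contains the pencil at $x$.
\end{proof}

\begin{thm}\label{construct}
For every sufficiently large $t$, and every $s$ with $t-t^{1/50}\leq s\leq t-1$, there is a $t$-system on a non-empty set $V$ in which any $s$ blocks cover at most
\[\frac{s+5t^{-1/900}}{t}\,\abs V\]
elements.
\end{thm}
\begin{rem}
Replacing the elements of $V$ by sets of nearly equal size gives a $t$-colouring of $K_n$ which violates Conjecture~\ref{gss} for every sufficiently large $n$.
\end{rem}
\begin{proof}
By Bertrand's postulate we may choose a prime $q$ with $q^{15}\leq t\leq(2q)^{15}$. Write $j=t-s$, so that $1\leq j\leq q^{1/3}$. Take a projective plane of order $q$, let $S$ be given by Lemma~\ref{base}, and let $Y$ be the set of points not in $S$.

Distribute the $t$ colours among the points of $Y$ as evenly as possible, and write $y(x)$ for the number of colours placed at the point $x$. Thus $y(x)=0$ for $x\in S$, while $y(x)\in\{M,M+1\}$ for $x\in Y$, where $M=\floor{t/\abs Y}\geq\frac23q^{13}$. The \emph{weight} of a line $B$ is the number $w(B)=\sum_{x\in B}y(x)$ of colours placed on it. The weight $w(\cF)$ of a family of lines is the sum of the weights of its members. By Lemma~\ref{base}(i), the weight of every line lies between
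\[w_-=M(q+1-k-\Delta)\quad\text{and}\quad w_+=(M+1)(q+1-k+\Delta)\,.\]
Since $q$ is large, we have
\begin{equation}\label{weights}
w_-\geq\frac{q^{14}}2\,,\qquad\frac{w_+}{w_-}\leq1+\frac{5\Delta}{2q}\qquad\text{and}\qquad w_+\leq qM\,.
\end{equation}
Every point other than $x$ lies on exactly one line through $x$, so
\begin{equation}\label{pencil}
\sum_{B\ni x}w(B)=t+qy(x)\quad\text{for every point }x\,.
\end{equation}
In particular, taking $x\in S$ shows that
\begin{equation}\label{tbounds}
(q+1)w_-\leq t\leq(q+1)w_+\,.
\end{equation}

For each line $B$ we have $2\abs{B\cap S}+1\leq3k\leq w(B)^{1/17}$. By Theorem~\ref{wilson} there is an orthogonal array $A_B$ of order $w(B)$ with $2\abs{B\cap S}+1$ columns. Call one of these the \emph{colour column}, and identify its symbols with the $w(B)$ colours placed on $B$. Label the other columns by the pairs $(p,0)$ and $(p,1)$, for $p\in B\cap S$. A \emph{cell} of $A_B$ is a pair consisting of one of these other columns and a symbol. A row \emph{contains} a cell if it has that symbol in that column.

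For each $p\in S$ let $V_p$ be a set of $2^{q+1}$ vertices, one for each function from the pencil at $p$ to $\{0,1\}$, and write $\sigma_v$ for the function corresponding to $v$. Let $V$ be the disjoint union of the sets $V_p$, and put $n=\abs V$. For each $p\in S$, each $v\in V_p$ and each line $B$ through $p$, give $v$ a cell of $A_B$ in the column $(p,\sigma_v(B))$. The symbol of this cell is chosen uniformly at random, independently of all other choices.

Each row of each array $A_B$ now defines a block, consisting of the vertices which have been given a cell of $A_B$ contained in that row. The colour of this block is the entry of the row in the colour column.

\begin{clm}\label{issystem}
For every outcome of the random choices, these blocks form a $t$-system on $V$.
\end{clm}
\begin{poc}
Consider a colour $i$, placed at $x\in Y$, and a vertex $v\in V_p$. A block of colour $i$ containing $v$ must come from a line through both $x$ and $p$. Since $x\neq p$, there is exactly one such line $B$. Exactly one row of $A_B$ contains the cell of $v$ and has $i$ in the colour column. So the blocks of colour $i$ partition $V$.

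Now let $v\in V_p$ and $v'\in V_{p'}$ be distinct vertices. If $p\neq p'$, let $B$ be the line through $p$ and $p'$. If $p=p'$, let $B$ be a line through $p$ with $\sigma_v(B)\neq\sigma_{v'}(B)$. In either case $v$ and $v'$ have cells in different columns of $A_B$, and so some row contains both cells.
\end{poc}

To estimate how many vertices $s$ blocks can cover, we use the following function. Given a number $u_B\in[0,1]$ for each line $B$, let
\[\Phi(u)=\frac1{\abs S}\sum_{p\in S}\ \prod_{B\ni p}(1-u_B)\,.\]

\begin{clm}\label{phi}
If $\sum_Bu_Bw(B)\leq s$, then $\Phi(u)\geq\bigl(j-3q^{-1/60}\bigr)/t$.
\end{clm}
\begin{poc}
Call a line $B$ \emph{fractional} if $0<u_B<1$. We first reduce to the case of at most one fractional line, by the pipage rounding argument of Ageev and Sviridenko \cite{AS04}. Suppose that $B$ and $B'$ are distinct fractional lines, and replace $u_B$ and $u_{B'}$ by $u_B+\lambda/w(B)$ and $u_{B'}-\lambda/w(B')$. This does not change the sum in the hypothesis, and it turns $\Phi$ into a polynomial in $\lambda$ of degree at most two. Only the common point of $B$ and $B'$ can contribute to the coefficient of $\lambda^2$, and its contribution is not positive. So this polynomial is concave. We may therefore move $\lambda$ to one end of its admissible interval without increasing $\Phi$, and this reduces the number of fractional lines.

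Assume, then, that at most one line is fractional, and let $\cF$ be the family of lines $B$ with $u_B>0$. We have $w(\cF)\leq s+w_+<t+w_+$. If some point of $S$ is not covered by $\cF$, then $\Phi(u)\geq1/\abs S\geq j/t$ and we are done. So suppose that $\cF$ covers $S$. By \eqref{tbounds} and \eqref{weights},
\[\abs\cF<\frac{t+w_+}{w_-}\leq(q+2)\frac{w_+}{w_-}\leq q+3\Delta\,.\]
By Lemma~\ref{base}(ii), $\cF$ contains the pencil at some point $x$. If $x\in Y$, then \eqref{pencil} and \eqref{weights} give $w(\cF)\geq t+qM\geq t+w_+$, which is false. Hence $x\in S$, and the pencil at $x$ has weight exactly $t$.

The lines with $u_B=1$ have total weight at most $s<t$, so this pencil contains a fractional line $B_0$. As $B_0$ is the only fractional line,
\[(1-u_{B_0})w(B_0)=w(\cF)-\sum_Bu_Bw(B)\geq t-s=j\,.\]
The lines of $\cF$ which miss $x$ have total weight less than $w_+<2w_-$, so there is at most one of them. It follows that at least $k-\Delta-2$ points of $S$ lie on $B_0$ and on no other line of $\cF$. Each of these points contributes $1-u_{B_0}\geq j/w_+$ to the sum defining $\Phi$. Counting along the pencil at $x$ gives $\abs S\leq(q+1)(k+\Delta)$. Using \eqref{tbounds} and \eqref{weights} again, we obtain
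\[\Phi(u)\geq\frac{j}{(q+1)w_+}\cdot\frac{k-\Delta-2}{k+\Delta}
\geq\frac jt\cdot\frac{w_-}{w_+}\cdot\frac{k-\Delta-2}{k+\Delta}
\geq\frac jt\biggl(1-\frac{3\Delta}{k}\biggr)\,.\]
Since $j\Delta/k\leq q^{1/3-7/20}=q^{-1/60}$, the claim follows.
\end{poc}

Fix a set $\cR$ of at most $s$ rows. Let $r_B$ be the number of these which belong to $A_B$, and put $u_B=\min\{1,r_B/w(B)\}$, so that $\sum_Bu_Bw(B)\leq s$. Each row of $A_B$ contains exactly one of the $w(B)$ cells in any given column. So a vertex of $V_p$ avoids all the blocks defined by $\cR$ with probability at least $\prod_{B\ni p}(1-u_B)$, and these events are independent for different vertices.

The sets $V_p$ have equal size, so the expected proportion of uncovered vertices is at least $\Phi(u)$. By Hoeffding's inequality, this proportion is less than $\Phi(u)-t^{-2}$ with probability at most $\exp(-2n/t^4)$. There are at most $(q^2+q+1)t^2\leq t^3$ rows in total, and hence at most $t^{4t}$ choices of $\cR$. Since $n\geq2^q$ while $t\leq(2q)^{15}$, we have $t^{4t}\exp(-2n/t^4)<1$.

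By Claim~\ref{phi}, there is therefore an outcome in which the proportion of vertices covered by any $s$ blocks is at most
\[1-\frac{j-3q^{-1/60}}{t}+\frac1{t^2}\leq\frac{s+4q^{-1/60}}{t}\leq\frac{s+5t^{-1/900}}{t}\,.\]
By Claim~\ref{issystem}, this outcome is the required $t$-system.
\end{proof}

Propositions~\ref{system} and~\ref{simple} and Theorem~\ref{construct} give the estimate in Theorem~\ref{main}(b). The last assertion there follows because $\frac{s+1/2}{t}<\frac s{t-1}$ whenever $s>(t-1)/2$.

\section{Lower bounds}\label{sec:lb}
For the lower bound we show that either there is one component large enough to be taken greedily, or there is a single colour whose $s$ largest components will do. That colour is found by considering the sum of the squares of the orders of the components.

F\"uredi, Kahn and Seymour \cite{FKS93} proved an inequality of this type for all uniform intersecting hypergraphs, but we need a sharper one which makes use of the colours. As in the work of Conlon, Luo and Tyomkyn \cite{CLT} on components with many edges, we consider the complete multipartite graph whose classes are the components of one colour.

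\begin{lem}\label{squares}
Suppose that, in a $t$-colouring of $K_n$ with $t\geq2$, every component of colour $1$ has at most $n/2$ vertices. Let $\cD$ be the collection of all components of the colours $2,\ldots,t$, where a set is counted once for each of these colours in which it is a component. Then
\[\sum_{D\in\cD}\abs D^2\geq n^2\,.\]
\end{lem}
\begin{proof}
Let $V$ be the vertex set. For $X\subseteq V$, let $a_X\in\mathbb R^{\cD}$ be the vector with coordinates $\abs{X\cap D}$. We must show that $\norm{a_V}\geq n$. If $X$ and $X'$ are disjoint and no edge of colour $1$ joins them, then every pair in $X\times X'$ lies inside some member of $\cD$. Consequently
\begin{equation}\label{cross}
\langle a_X,a_{X'}\rangle\geq\abs X\abs{X'}\,.
\end{equation}

First suppose that $\norm{a_C}\geq\abs C$ for every component $C$ of colour $1$. Summing over all ordered pairs $(C,C')$ of such components, and using \eqref{cross} when $C\neq C'$, we get
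\[\norm{a_V}^2=\sum_{C,C'}\langle a_C,a_{C'}\rangle\geq\sum_{C,C'}\abs C\abs{C'}=n^2\,.\]

Otherwise there is a component $C$ of colour $1$ for which $x=\norm{a_C}$ and $c=\abs C$ satisfy $0<x<c$. By the Cauchy--Schwarz inequality and \eqref{cross},
\[x\norm{a_V}\geq\langle a_C,a_V\rangle=x^2+\langle a_C,a_{V\setminus C}\rangle\geq x^2+c(n-c)=xn+(c-x)(n-c-x)\,.\]
The last term is positive, since $x<c\leq n-c$. So $\norm{a_V}>n$.
\end{proof}

\begin{thm}\label{lwrbnd}
Let $t\geq2$ and $0\leq s\leq t/2$. Every $t$-colouring of $K_n$ contains at most $s$ vertex-disjoint monochromatic trees which together cover at least $sn/(t-1)$ vertices.
\end{thm}
\begin{proof}
For $t=2$ this is the fact that a graph or its complement is connected, so let $t\geq3$. We use induction on $s$. The statement is trivial if $s=0$ or $n=0$, so assume that both are positive. Let $L$ be the largest order of a monochromatic component. There are two cases to consider.

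\begin{case}$L\geq n/(t-s)$.\end{case}
Take a monochromatic spanning tree of a component of order $L$, and apply the induction hypothesis to the coloured complete graph on the other $n-L$ vertices. This gives at most $s$ disjoint monochromatic trees, and the number of vertices they cover is at least
\[L+\frac{(s-1)(n-L)}{t-1}=\frac{(s-1)n+(t-s)L}{t-1}\geq\frac{sn}{t-1}\,.\]

\begin{case}$L<n/(t-s)$.\end{case}
Since $t\geq3$ and $s\leq t/2$, we have $t-s\geq2$ and $t-s\geq s$. Thus $L<n/2$ and $L<n/s$. By Lemma~\ref{squares}, one of the colours $2,\ldots,t$ has components whose orders $c_1\geq c_2\geq\cdots$ satisfy
\[\sum_ic_i^2\geq\frac{n^2}{t-1}\,.\]
We extend this sequence by zeros if it has fewer than $s$ terms, and put $T=c_1+\cdots+c_s$.

For $i\leq s$ we have $c_s\leq c_i\leq n/s$, and so $(c_i-c_s)(n/s-c_i)\geq0$. Equivalently,
\[c_i^2\leq\frac ns\,c_i-c_s\Bigl(\frac ns-c_i\Bigr)\,.\]
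For $i>s$ we have $c_i^2\leq c_sc_i$. Adding these inequalities gives
\[\frac{n^2}{t-1}\leq\sum_ic_i^2\leq\frac ns\,T-c_s(n-T)+c_s(n-T)=\frac ns\,T\,.\]
Hence $T\geq sn/(t-1)$. The components counted by $T$ all have the same colour, so they are disjoint, and we may take a spanning tree of each.
\end{proof}

Theorem~\ref{lwrbnd} and the upper bound in Proposition~\ref{simple} give Theorem~\ref{main}(a). Part (b) was established in Section~\ref{sec:ub}, so the proof of Theorem~\ref{main} is complete.

\begin{thebibliography}{99}

\bibitem{AS04} A.~A. Ageev and M.~I. Sviridenko, Pipage rounding: a new method of constructing algorithms with proven performance guarantee, \emph{J. Comb. Optim.} \textbf{8} (2004), 307--328.

\bibitem{CLT} D. Conlon, S. Luo and M. Tyomkyn, Monochromatic components with many edges, arXiv:2204.11360.

\bibitem{Fur81} Z. F\"uredi, Maximum degree and fractional matchings in uniform hypergraphs, \emph{Combinatorica} \textbf{1} (1981), 155--162.

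\bibitem{FKS93} Z. F\"uredi, J. Kahn and P.~D. Seymour, On the fractional matching polytope of a hypergraph, \emph{Combinatorica} \textbf{13} (1993), 167--180.

\bibitem{Gya77} A. Gy\'arf\'as, Partition coverings and blocking sets in hypergraphs (in Hungarian), \emph{Commun. Comput. Autom. Inst. Hungar. Acad. Sci.} \textbf{71} (1977), 62 pp.

\bibitem{GSS} A. Gy\'arf\'as, G.~N. S\'ark\"ozy and S. Selkow, Coverings by few monochromatic pieces: a transition between two Ramsey problems, \emph{Graphs Combin.} \textbf{31} (2015), 131--140; see Section 1.3 of arXiv:1304.0871.

\bibitem{Kah94} J. Kahn, On a problem of Erd\H os and Lov\'asz. II. $n(r)=O(r)$, \emph{J. Amer. Math. Soc.} \textbf{7} (1994), 125--143.

\bibitem{KT17} Z. Kir\'aly and L. T\'othm\'er\'esz, On Ryser's conjecture for $t$-intersecting and degree-bounded hypergraphs, arXiv:1705.10024.

\bibitem{OAI1} OpenAI, A counterexample to Ryser's covering conjecture, preprint (2026), \url{github.com/openai/math}.

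\bibitem{OAI2} OpenAI, Balanced counterexamples to Ryser's conjecture at prime orders, preprint (2026), \url{github.com/openai/math}.

\bibitem{Tuz83} Zs. Tuza, Ryser's conjecture on transversals of $r$-partite hypergraphs, \emph{Ars Combin.} \textbf{16B} (1983), 201--209.

\bibitem{Wil74} R.~M. Wilson, Concerning the number of mutually orthogonal Latin squares, \emph{Discrete Math.} \textbf{9} (1974), 181--198.

\end{thebibliography}

\end{document}
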